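# A short proof of the boundary model for the cohomology of $\mathrm{Isom}^+(\mathbb H^n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof that the continuous cohomology of $\mathrm{Isom}^+(\mathbb H^n)$ is computed by invariant measurable cochains on $\partial\mathbb H^n$, and that every class has a bounded representative there. The proof combines the Poincaré lemma with an elementary way of averaging a non-integrable cocycle: truncate, average, and sum a geometric series.

## 1. Introduction

Let $n\ge2$, $X=\mathbb H^n$, $B=\partial X$ and $G=\mathrm{Isom}^+(X)$. For $Y=G$ or $Y=B$, let $H^p(Y)$ be the cohomology of the complex of $G$-invariant classes of measurable functions $Y^{p+1}\to\mathbb R$, with differential
$$\delta f(x)=\sum_i(-1)^if(\partial_ix).$$
Here $\partial_i$ deletes the entry $x_i$ of $x=(x_0,x_1,\dots)$. Thus $H^*(G)$ is Moore's measurable cohomology. Continuous cochains on $G$ define the continuous cohomology $H_c^*(G)$. Pulling back along an orbit map $G\to B$ gives a map $\iota\colon H^*(B)\to H^*(G)$.

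**Theorem.** *Let $n\geq 2$.*

1. *The maps $H^p(B)\xrightarrow{\ \iota\ }H^p(G)\longleftarrow H_c^p(G)$ are isomorphisms for all $p\ge0$.*
2. *The space $H^p(B)$ is spanned by the constant $1$ for $p=0$ and by the volume cocycle for $p=n$. It vanishes otherwise. In particular, every class has a bounded representative on $B$.*

### Earlier proofs

This is the main theorem of Pieters [Pi, Theorem 1.1]; the case $n=3$ is due to Bloch [Bl]. Monod [Mo] pointed out that the lifts in Pieters' dimension-shifting argument cannot be chosen equivariant. He gave a complete proof for all groups of rank one, and also determined the boundary cohomology in higher rank.

Monod's is the simplest previous proof I know. Like those of Bloch and Pieters, it uses a spectral sequence of measurable cohomology groups with coefficients in the non-locally convex spaces $L^0(B^k)$. Its inputs are:

- Moore's exactness and induction theorems for Polish modules;
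- the Austin–Moore theorem [AM] that measurable and continuous cohomology agree;
- an orbit decomposition of $B^k$, from the Glimm–Effros theorem and the countability of conjugacy classes of compact subgroups;
- van Est's theorem and a Lyndon–Hochschild–Serre spectral sequence for the parabolic subgroup.

Boundedness is then deduced from results of Gromov and Burger–Monod.

### What is new

The contribution of this note is a proof that uses none of these inputs and no spectral sequence. It needs only the theorems of Lusin and Fubini, the homotopy formula for differential forms, and the long exact cohomology sequence. It also reproves the theorems of van Est and Austin–Moore for $G$ with real coefficients.

We take coefficients in the differential forms on $X$, as in the classical proof of van Est's theorem [BW, Chapter IX]. The new step is Proposition 2, a direct proof that forms are acyclic for *measurable* cochains, on $G$ and on $B$ alike.

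Some ingredients have precedents. Regularizing a cocycle before integrating it is the strategy of [AM], where it is done by dimension shifting. Coning from the centre of an ideal triangle is used for continuous cochains in [BS]. The factor $2$ in Proposition 3 also occurs in the spectral sequences of [Pi] and [Mo]. The reflection argument in Section 5 is as in [BBI].

## 2. Conventions

Let $\Omega^q$ be the separable Fréchet space of smooth $q$-forms on $X$. Its seminorms are the suprema, over compact sets, of derivatives of the coefficients in a fixed global chart. A map into $\Omega^q$ is Borel if and only if its coefficients at each point of $X$ are Borel functions. A Borel family of forms that is bounded in every seminorm can be integrated pointwise against a finite measure. The result is smooth, by differentiation under the integral sign.

Let $Z^q\subset\Omega^q$ be the closed forms, so that $Z^0=\mathbb R$. For $E=\Omega^q$ or $Z^q$, let $C^p(Y;E)$ be the space of Borel maps $f\colon Y^{p+1}\to E$ satisfying $f(gx)=gf(x)$ for all $g$ and $x$, modulo equality almost everywhere. Write $H^p(Y;E)$ for the cohomology with respect to $\delta$. A $0$-cocycle is essentially constant, so
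$$H^0(Y;E)=E^G .$$

For $E=\mathbb R$ this is the complex of Section 1. Indeed, let $f$ be a Borel function whose class is invariant. Replace $f(x)$ by the essential value of $g\mapsto f(gx)$ if this function is essentially constant, and by $0$ otherwise. The new function is invariant everywhere. By Fubini, it is Borel and equals $f$ almost everywhere.

Fix a probability measure $\nu$ in the measure class of $Y$ such that, for each compact $L\subset G$, there is a constant $c_L$ with
$$\nu(gN)\le c_L\,\nu(N)\qquad(g\in L,\ N\subset Y\text{ Borel}).\tag{1}$$
On $B$ take the round measure. On $G$ normalize $e^{-a\operatorname{dist}(o,go)}\,dg$, where $dg$ is Haar measure, $o\in X$, and $a$ is large.

## 3. Averaging a measurable cocycle

A bounded cocycle $f$ has the primitive $\tau\mapsto\int f(y,\tau)\,d\nu(y)$. For a general cocycle we must discard a small set of $y$. The following lemma says which set to discard.

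Call a Borel function $w\colon Y^k\to\mathbb N=\{0,1,\dots\}$ a *weight* if it is bounded on $Lx$ for every $x\in Y^k$ and every compact $L\subset G$.

**Lemma 1.** *Let $f\in C^p(Y;\Omega^q)$ and $\varepsilon>0$. After setting $f=0$ on an invariant null set, there are weights on $Y^{p+1}$ and $Y^p$, both denoted by $W$, such that:*

- (a) *$f$ is bounded on $\{W\le m\}$ for every $m$;*
- (b) *$W(\partial_ix)\le W(x)$ for all $x\in Y^{p+1}$ and all $i$;*
- (c) *$\nu\{y: W(y,\tau)>W(\tau)\}\le\varepsilon$ for all $\tau\in Y^p$.*

*Proof.* By Lusin's theorem, there are compact sets $S_1\subset S_2\subset\cdots$ in $Y^{p+1}$, with conull union, such that each $f|_{S_m}$ is continuous. Put $L_m=\{g:\operatorname{dist}(o,go)\le m\}$. On the invariant conull set $\bigcup_m L_mS_m$ define
$$w(x)=\min\{m:x\in L_mS_m\}.$$
Elsewhere put $w=0$ and $f=0$. Then $w$ is a weight. Moreover, $f$ is bounded on $\{w\le m\}$, because $f(L_mS_m)=L_mf(S_m)$ is compact.

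Define $w$ successively on $Y^p,Y^{p-1},\dots,Y^0$ by
$$w(\tau)=\min\bigl\{m\in\mathbb N:\ \nu\{y:w(y,\tau)>m\}\le2^{-p}\varepsilon\bigr\}.$$
These functions are finite and Borel. We check inductively that they are weights. If not, there are $\tau$ and a relatively compact sequence $(g_j)$ with $w(g_j\tau)>j$. This means that
$$\nu(g_jN_j)>2^{-p}\varepsilon,\qquad\text{where }N_j=\{y:w(g_jy,g_j\tau)>j\}.$$
By the induction hypothesis, each $y$ lies in only finitely many $N_j$. Hence $\nu(N_j)\to0$, contradicting (1).

Finally, let $W(x)$ be the maximum of $w$ over all subtuples of $x$, including $x$ and the empty tuple. This is a weight, and (a) and (b) are clear. If $W(y,\tau)>W(\tau)$, then $w(y,\sigma)>w(\sigma)$ for one of the $2^p$ subtuples $\sigma$ of $\tau$. This gives (c). ∎

**Proposition 2.** *$H^p(Y;\Omega^q)=0$ for all $p\ge1$ and $q\geq0$.*

*Proof.* Let $f\in C^p(Y;\Omega^q)$ be a cocycle. Apply Lemma 1 with $\varepsilon=1/\bigl(2(p+1)(p+2)\bigr)$.

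*Step 1: a primitive that is bounded on each set $\{W\le m\}$.* Consider Borel maps $u\colon Y^{p+1}\to\Omega^q$, not necessarily equivariant, that are bounded on each of these sets. Put
$$u'(y,\tau)=\begin{cases}u(y,\tau)&\text{if }W(y,\tau)\le W(\tau),\\0&\text{otherwise.}\end{cases}$$
For $x\in Y^{p+1}$, let $N(x)$ be the set of $y$ such that $W(y,\partial_ix)>W(\partial_ix)$ for some $i$. By (c), $\nu(N(x))\le(p+1)\varepsilon$. Define
$$hu(\tau)=\int_Yu'(y,\tau)\,d\nu(y),$$
$$Tu(x)=\int_{N(x)}\Bigl(u(x)-\sum_{i=0}^p(-1)^iu'(y,\partial_ix)\Bigr)\,d\nu(y).$$

Fix a seminorm, and write $|u|_m$ for the supremum of $\|u\|$ on $\{W\le m\}$. If $W(x)\le m$, then by (b) each of the $p+2$ terms in the last integrand has seminorm at most $|u|_m$. By the choice of $\varepsilon$,
$$|hu|_m\le|u|_m,\qquad |Tu|_m\le\tfrac12|u|_m.\tag{2}$$

For $y\notin N(x)$, that integrand equals $\delta u(y,x)$. So if $\delta u=0$ almost everywhere, then for almost every $x$ we may extend the integral to all of $Y$. This gives
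$$Tu=u-\delta hu\quad\text{almost everywhere}.\tag{3}$$
In particular, $Tu$ is again a cocycle.

By (2), the series
$$b=\sum_{k\ge0}hT^kf$$
converges at every point, and $|b|_m\le2|f|_m$ for every $m$ and every seminorm. By (3), almost everywhere,
$$\delta b=\sum_{k\ge0}(T^kf-T^{k+1}f)=f.$$

*Step 2: an equivariant primitive.* Choose a nonzero $\chi\ge0$ in $C_c^\infty(X)$. The function $\int_Gg\chi\,dg$ is invariant, hence constant, and we scale $\chi$ so that it equals $1$. Set
$$\bar b(\tau)=\int_G(g\chi)\cdot g\,b(g^{-1}\tau)\,dg.\tag{4}$$
Over a relatively compact open subset of $X$, only a compact set of $g$ contributes. For these $g$ the forms $b(g^{-1}\tau)$ stay bounded, because $W$ is a weight. Hence $\bar b(\tau)$ is a well-defined smooth form.

The map $\bar b$ is Borel, and it is equivariant by the invariance of $dg$. By Fubini, for almost every $x$,
$$\delta\bar b(x)=\int_G(g\chi)\cdot gf(g^{-1}x)\,dg=f(x).\qquad∎$$

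## 4. The equivariant Poincaré lemma

Equivariant primitives for the exterior derivative $d$ do not always exist. However, there are only two obstructions, and they cancel.

**Proposition 3.** *For $q\ge1$, the quotient complex*
$$Q^*=C^*(Y;Z^q)\,/\,d\,C^*(Y;\Omega^{q-1})$$
*is acyclic. More precisely, it is zero unless $Y=B$ and $q=1$, and in that case it is $\mathbb R\xrightarrow{\ 2\ }\mathbb R\to0\to\cdots$.*

*Proof.* We compute each $Q^p$.

*(i) $Y=G$, or $Y=B$ and $p\ge2$.* Almost every tuple $x$ has an equivariantly defined centre $c(x)\in X$. For $Y=G$ take $c(x)=x_0o$. For $Y=B$ take the foot of the perpendicular from $x_2$ to the geodesic $x_0x_1$, whenever these three points are distinct.

Let $I_z$ be the homotopy operator of the Poincaré lemma for the geodesic contraction of $X$ to $z$. The form $I_z\omega$ depends continuously and equivariantly on $(z,\omega)$, and $dI_z\omega=\omega$ for $\omega\in Z^q$. So every $f\in C^p(Y;Z^q)$ has the equivariant $d$-primitive $x\mapsto I_{c(x)}f(x)$, extended by zero where $c$ is undefined. Hence $Q^p=0$.

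For the remaining cases use the half-space model $X=\{(v,t):v\in\mathbb R^{n-1},\,t>0\}$. The stabilizer $P$ of $\infty$ consists of the maps
$$(v,t)\mapsto(\lambda Rv+v_0,\ \lambda t),\qquad\lambda>0,\quad R\in\mathrm{SO}(n-1),\quad v_0\in\mathbb R^{n-1}.$$
The stabilizer $D$ of the pair $(0,\infty)$ is given by $v_0=0$. Since $G$ is transitive on points and on ordered pairs of distinct points of $B$, evaluation identifies
$$C^0(B;E)=E^P,\qquad C^1(B;E)=E^D.$$

*(ii) $Y=B$ and $p=0$.* A $P$-invariant $q$-form can be written as
$$\omega=t^{-q}(\alpha+dt\wedge\beta),$$
where $\alpha$ and $\beta$ are rotation-invariant forms on $\mathbb R^{n-1}$ with constant coefficients. Since $d\omega=-q\,t^{-q-1}dt\wedge\alpha$, it is closed exactly when $\alpha=0$.

If $q\ge2$, a closed $\omega$ therefore has the $P$-invariant primitive $t^{1-q}\beta/(1-q)$, so $Q^0=0$. If $q=1$, it is a multiple of $dt/t$. As $P$-invariant functions are constant, in this case $Q^0=\mathbb R\,[dt/t]\cong\mathbb R$.

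*(iii) $Y=B$ and $p=1$.* The homotopy $(v,t)\mapsto(sv,t)$, $0\le s\le1$, commutes with $D$. It joins the identity to the retraction $r$ onto the vertical axis. By the homotopy formula, every closed $D$-invariant $q$-form satisfies
$$\omega=r^*\omega+d\eta$$
for some $D$-invariant $\eta$.

If $q\ge2$, then $r^*\omega=0$, so $Q^1=0$. If $q=1$, then $r^*\omega$ is a constant multiple of $dt/t$. As $D$-invariant functions are constant on the axis, this multiple identifies $Q^1$ with $\mathbb R$.

It remains to compute $\delta\colon Q^0\to Q^1$ for $q=1$. Let $\theta\in C^0(B;Z^1)$ be given by $\theta(\infty)=dt/t$. A half-turn exchanging $0$ and $\infty$ reverses the axis, so $\theta(0)$ restricts to $-dt/t$ there. Thus $\delta\theta(0,\infty)=\theta(\infty)-\theta(0)$ restricts to $2\,dt/t$. ∎

## 5. Proof of the theorem

**Part 1.** For $q\geq0$ we have a short exact sequence of complexes
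$$0\to C^*(Y;Z^q)\to C^*(Y;\Omega^q)\xrightarrow{\ d\ }d\,C^*(Y;\Omega^q)\to0 .$$
By Proposition 3, the inclusion of the last complex in $C^*(Y;Z^{q+1})$ is an isomorphism in cohomology. By Proposition 2, the middle complex has no cohomology in positive degrees. For $p\ge1$, the long exact sequences therefore give
$$H^p(Y)=H^p(Y;Z^0)\cong\cdots\cong H^1(Y;Z^{p-1})\cong\frac{(Z^p)^G}{d\bigl((\Omega^{p-1})^G\bigr)}.\tag{5}$$

Pullback along $G\to B$ commutes with all the maps used here, and it is the identity on $H^0(Y;E)=E^G$. Under (5), the map $\iota$ thus becomes the identity of the right-hand side. In degree $0$ it is the identity of $\mathbb R$. So $\iota$ is an isomorphism.

The same argument applies to continuous cochains on $G$. In Proposition 2, replace Step 1 by $b(\tau)=f(e,\tau)$. Formula (4) and case (i) of Proposition 3 both preserve continuity. Hence (5) holds for $H_c^p(G)$ as well, compatibly with the inclusion of continuous cochains in measurable ones. So $H_c^p(G)\to H^p(G)$ is an isomorphism.

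**Part 2.** We have $(\Omega^p)^G\cong(\Lambda^p\mathbb R^n)^{\mathrm{SO}(n)}$, which is one-dimensional for $p=0,n$ and zero otherwise. By (5), the same holds for $H^p(B)$. It remains to see that the volume cocycle is bounded and is not a coboundary.

Let $\mathrm{Vol}(x)$ be the signed volume of the ideal simplex with vertices $x\in B^{n+1}$. We recall the classical bound $|\mathrm{Vol}|\le\pi/(n-1)!$ from [Th, §6.1]. Put one vertex of a nondegenerate simplex at $\infty$ and the others on the unit sphere of $\mathbb R^{n-1}$, where they span a Euclidean simplex $\Delta$. With $\rho=\sqrt{1-|v|^2}\le1$,
$$|\mathrm{Vol}(x)|=\frac1{n-1}\int_\Delta\rho^{1-n}\,dv\le\frac1{n-1}\int_\Delta\rho^{-n}\,dv .$$
The last integral is the volume of the face opposite $\infty$. The bound follows by induction from the area $\pi$ of an ideal triangle.

In the Klein model the simplices are affine. Given $n+2$ points, the signed indicator functions of the simplices obtained by omitting one point have alternating sum zero almost everywhere. So $\mathrm{Vol}$ is a $G$-invariant cocycle. It is nonzero almost everywhere, and it changes sign under any reflection $s$.

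On the other hand, every $b\in C^{n-1}(B;\mathbb R)$ is invariant under $s$. Indeed, any $\tau\in B^n$ lies in the boundary of a hyperplane, so it is fixed by some reflection $s'$. Since $ss'\in G$,
$$b(s\tau)=b(ss'\tau)=b(\tau).$$
Hence $\mathrm{Vol}\ne\delta b$, and the bounded cocycle $\mathrm{Vol}$ spans $H^n(B)$. ∎
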